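\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qa}{\hat q_{\parallel(\perp)}}
\newcommand{\qb}{\hat q_{\perp(\parallel)}}
\newcommand{\qc}{\hat q_{\perp(\perp)}}
\newcommand{\qi}{\hat q_{iso}}
\newcommand{\Bt}{\mathrm{B}}
\newcommand{\e}{\epsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Sharp bounds on probes of strongly coupled anisotropic plasma}

\vspace{18pt}
{\bf Abstract}
\end{center}

We study the static potential, the drag force and the jet quenching parameter in the axion-deformed ${\cal N}=4$ plasma at every value of the anisotropy $a/T$. Away from the limits of small and large $a/T$ the dual geometry has been known only numerically. We prove that it exists, is unique within its ansatz, and depends monotonically on $a/T$. This gives two-sided bounds with optimal constants on the three jet quenching parameters. The ordering $\qa>\qb>\qc>\qi$, known from small anisotropy, is shown to hold exactly when $a/T$ is below a single threshold. The leading correction to $\qa$ is linear in $a/T$, and we find its coefficient in closed form.

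The transverse drag force crosses the isotropic one at a unique velocity, which increases with $a/T$ from $0.909$ to $1$. At equal entropy density it is always smaller than the isotropic force. The geometric mean of the two non-relativistic drag coefficients lies between $1$ and $12/11$ times the isotropic value. Finally, at fixed temperature anisotropy never strengthens the binding of a heavy quark pair, whatever its separation and orientation.

\newpage

\section{Introduction}

The plasma produced in a heavy ion collision is strongly coupled and, at early times, anisotropic. A controlled model with both features is the type IIB black brane of Mateos and Trancanelli \cite{MT}. It is dual to ${\cal N}=4$ super Yang-Mills with a $\theta$-angle linear in one coordinate, with slope proportional to $a$. At large $a/T$ its near-horizon region approaches the scaling solution of \cite{ALT}.

Giataganas \cite{G} computed the heavy probe observables in this plasma, using the metric expanded to order $a^2$. For $a\ll T$ he found
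\be\label{chain}
\qa>\qb>\qc>\qi ,
\ee
where the first label is the direction of motion and the second the direction of momentum broadening, both relative to the anisotropy axis. He also found an enhanced longitudinal drag, a transverse drag enhanced only for $v>0.909$, and a weakened static potential. His estimate of the anisotropy relevant to experiment, $a/T\simeq5$, lay outside the range of the expansion.

General $a/T$ was then explored by integrating the Einstein equations numerically. Chernicoff, Fern\'andez, Mateos and Trancanelli treated the drag force \cite{Cdrag}, with analytic results in limiting regimes, as well as the jet quenching \cite{Cjet} and the screening length \cite{Cquark}. Rebhan and Steineder treated the potential and the jet quenching \cite{RS}. These works show that parts of (\ref{chain}) fail at large anisotropy. The probes have also been computed in exact scaling geometries, which describe infrared end points \cite{WW,GGMPR}. Recently Ageev bounded the velocity dependence of the drag using the null energy condition \cite{Ageev}, for isotropic branes with constant string coupling. Neither assumption holds here. To our knowledge, no comparison of these observables between different values of $a/T$ has been proved along the whole family.

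In this paper we supply such proofs, and the optimal bounds that follow from them. We use the ratio of the time and space components of the metric as the radial coordinate. The field equations then become two semilinear equations on the hyperbolic disc, and any two backgrounds can be compared point by point without being solved for. The tools are classical: shooting, the maximum principle, and a comparison in the spirit of Ahlfors' form of the Schwarz lemma \cite{Ahlfors}. Reducing brane equations to Toda-like systems is also a familiar device, see \cite{Yun} for a recent use. We assume the standard holographic prescriptions for the probes. Decimal numbers in our results are values of closed expressions or roots of elementary equations.

The paper is organized as follows. In section 2 we reduce the field equations and state the properties of their solutions, which are proved in Appendix A. Sections 3, 4 and 5 treat the static potential, the drag force and the jet quenching. Appendix B supports them with the expansion at small anisotropy. In section 6 we evaluate the bounds at $a/T\simeq5$, and in section 7 we list the results.

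\section{The model}

\subsection{The dual geometry}

The five-dimensional Lagrangian is ${\cal R}+12-\frac12(\partial\phi)^2-\frac12e^{2\phi}(\partial\chi)^2$. In the string frame the ansatz of \cite{MT} is
\be
ds^2=\frac1{u^2}\Big(-f\,dx_0^2+dx_1^2+dx_2^2+H\,dx_3^2+\frac{du^2}{\cal F}\Big),\qquad \chi=ax_3,\qquad H=e^{-\phi},
\ee
where $f$ is the product ${\cal FB}$ of that reference. We write the Einstein frame metric as
\be
e^{-\phi/2}ds^2=dr^2+e^{2A}\big(-f\,dx_0^2+dx_1^2+dx_2^2+H\,dx_3^2\big),
\ee
so that $u^{-2}=e^{2A}H^{-1/2}$. We require a regular non-degenerate horizon at $r=0$, and $f,H,\dot A\to1$ as $r\to\infty$, where a dot is $d/dr$. A subscript $0$ on a function denotes its horizon value.

Put $W=e^{4A}\sqrt{fH}$ and $y=\frac14a^2e^{-2A}H^{-3}$. The field equations are
\begin{gather}
(W\dot A)\dot{}=4W,\qquad (W\dot\phi)\dot{}=4yW,\qquad \frac{W\dot f}{2f}=Q,\label{eom}\\
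12\dot A^2-3\dot A\dot\phi-\tfrac12\dot\phi^2+(6\dot A-\dot\phi)\frac{\dot f}{2f}=12-2y .\label{con}
\end{gather}
The constant $Q$ is the usual radial charge proportional to $Ts$, with $s$ the entropy density. Evaluating it at the horizon gives
\be
Q=2(\pi T)^4S,\qquad S:=\frac{s}{s_{iso}(T)}=\frac{e^{3A_0}H_0^{1/2}}{(\pi T)^3},\qquad s_{iso}=\frac{\pi^2}2N_c^2T^3 .
\ee

Since $Q>0$, the function $f$ increases from $0$ to $1$. We take $\rho=-\ln(1-f)\in[0,\infty)$ as the radial coordinate, denote $d/d\rho$ by a prime, and define
\be\label{defs}
E=\frac{e^{A-\rho/4}}{\pi T},\qquad N=\frac{E^8H}{S^2},\qquad M=yN,\qquad n=\ln N,\qquad h=\ln H .
\ee
The last equation in (\ref{eom}) becomes $dr=\frac14\sqrt{N/f}\,d\rho$. The other two become $DA=N/4$ and $Dh=-M/4$, where
\be
Dg:=fg''+g'=e^{-\rho}\big((e^\rho-1)g'\big)' .
\ee
If $f=|z|^2$, then $D=(1-|z|^2)^2\partial_z\partial_{\bar z}$ on radial functions, which is the Laplacian of the hyperbolic disc. Since $D\rho=1$ we obtain the closed system
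\be\label{sys}
Dn=2(N-1)-\frac M4,\qquad D\ln y=\frac N4(3y-2).
\ee
It contains neither $a$ nor $T$. At the boundary $1-f\sim\frac Q2e^{-4A}$, so the boundary conditions are $N\to1$ and $y\to0$.

For $g$ regular at the horizon we have $g'=\av{Dg}$, with the running average
\be
\av g(\rho):=\frac1{e^\rho-1}\int_0^\rho e^{\rho'}g(\rho')\,d\rho' .
\ee
We set
\be
\alpha=\av N,\qquad\beta=\av M,\qquad\gamma=6\alpha-\beta,\qquad k=\alpha-1+\frac\beta4 .
\ee
The probes depend on $E$, on $H$ and on the two combinations
\be
\omega=N^{1/2}/E,\qquad R=E^2H^{-1/2}.
\ee
All of these equal $1$ in the isotropic plasma. They obey
\be\label{first}
(\ln E)'=\frac{\alpha-1}4,\quad h'=-\frac\beta4,\quad n'=2(\alpha-1)-\frac\beta4,\quad(\ln\omega)'=\frac{\gamma-6}8,\quad(\ln R)'=\frac k2,
\ee
with the end point values
\be\label{ends}
E_0^2=N_0,\qquad\omega_0=1,\qquad h(\infty)=0,\qquad E(\infty)^2=R(\infty)=\sqrt S .
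\ee
The thermodynamic parameters are
\be\label{thermo}
\e:=\frac{a^2}{4\pi^2T^2}=M_0H_0^3,\qquad S=N_0^{3/2}H_0^{1/2}.
\ee

\subsection{Dependence of the background on the anisotropy}

We compare two plasmas at the same temperature. A tilde marks the one with the larger anisotropy, $\tilde a>a$, and $\delta g=\tilde g-g$ is taken at equal $\rho$. In Appendix A we prove the following four properties.

\medskip\noindent
{\bf(P1)} For each $a/T>0$ there is exactly one solution of the above form, and it depends continuously on $a/T$. Uniformly on bounded intervals of $\rho$, the pair $(N,M)$ tends to $(1,0)$ as $a/T\to0$ and to $(\frac{12}{11},\frac8{11})$ as $a/T\to\infty$.

\medskip\noindent
{\bf(P2)} For $a>0$ we have $1<N<\frac{12}{11}$, $0<y<\frac23$ and $n\ge M/12$. As $\rho$ grows, $y$ and $M$ decrease, $N$ does not increase, and $Me^{\rho/2}$ increases.

\medskip\noindent
{\bf(P3)} For $\tilde a>a\ge0$ we have $\delta N>0$, the function $e^{\rho/2}\delta M$ is positive and increasing in $\rho$, and $\delta\beta>6\,\delta\alpha$.

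\medskip\noindent
{\bf(P4)} For $\tilde a>a>0$ let $\kappa=\tilde h_0/h_0>1$, $p=\tilde h-\kappa h$ and $b=\kappa n-\tilde n$. Then $p\ge0$, $b+p\ge0$, $b\le b_0$ and $b_0>0$.

\medskip
We now draw the consequences needed for the probes. Let $ge^{\rho/2}$ be positive and increasing. Then $e^{\rho/2}\av g$ is $2/(1+e^{-\rho/2})$ times a running weighted mean of $ge^{\rho/2}$. It is therefore increasing as well, and
\be\label{avg}
\av g\le\frac{2g}{1+e^{-\rho/2}},\qquad\int_\rho^\infty g\,d\rho'\ge2g .
\ee
This applies to $M$ and $\delta M$, and hence to $\beta$ and $\delta\beta$. It gives
\be\label{hb}
h\ge\frac\beta2,\qquad\delta h\ge\frac{\delta\beta}2,\qquad\av{\delta\beta}\le2\,\delta\beta .
\ee
From (\ref{first})--(\ref{thermo}) and (P3) we then have
\be\label{mono}
\delta E>0,\qquad\delta H>0,\qquad\delta S>0,\qquad\delta\omega<0\ \ (\rho>0).
\ee
Since $\delta k>0$, the ratio $\tilde R/R$ increases with $\rho$. It starts below $1$, because $\delta n_0\le\delta\alpha_0$ and so
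\be\label{R0}
\delta\ln R_0=\delta n_0-\tfrac12\delta h_0<\tfrac16\delta\beta_0-\tfrac14\delta\beta_0<0 .
\ee
For $\Delta:=H-1\ge h$ we have $-\Delta'/\Delta=\frac\beta4(1+\frac1\Delta)<\frac2{11}+\frac12$. Hence
\be\label{Delta}
\Delta\ \text{decreases and}\ \Delta\,e^{3\rho/4}\ \text{increases with}\ \rho .
\ee

The horizon data can be bounded explicitly:
\be\label{explicit}
1+\frac{11}8\e<H_0^3<1+3\e\ln2,\qquad S^6\ge\frac{11}8\Big(\frac{12}{11}\Big)^9\e>3\e .
\ee
For the first pair we use $H_0^3-1=\frac34\int_0^\infty\beta H^3d\rho$. Since $y$ decreases, $\beta\ge y\alpha=4yA'$, while $yH^3=(\e/N_0)e^{-2(A-A_0)}$. This gives $H_0^3-1\ge3\e/(2N_0)$, and so the lower bound. The upper bound follows from (\ref{avg}) and $MH^3=\e\,\omega^2e^{-\rho/2}$ with $\omega<1$. For the entropy we take $\tilde a\to\infty$ in $\delta\beta_0>6\,\delta\alpha_0$ and use Bernoulli's inequality,
\be
M_0\le\tfrac8{11}\Big[1-9\big(1-\tfrac{11}{12}N_0\big)\Big]\le\tfrac8{11}\big(\tfrac{11}{12}N_0\big)^9 .
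\ee
We then insert this in $S^6=\e N_0^9/M_0$.

By (P1) the lower bounds on $H_0^3$ and $S^6$ are approached as $a/T\to\infty$. The limit for the entropy is $s\simeq3.21\,N_c^2a^{1/3}T^{8/3}$, which is the numerical value quoted in \cite{Cjet}. By Appendix B the coefficient $3\ln2$ is attained as $a/T\to0$.

\section{Q\={Q} static potential at arbitrary anisotropy}

The static potential is obtained from a string with both ends on the boundary, after subtracting two straight strings that reach the horizon \cite{WL}. Let $\sigma=\sqrt{-G_{00}G_{11}}$, with $G$ the string frame metric. Let $m(\rho)$ be the energy of a straight string between the horizon and $\rho$, in units of $\sqrt\lambda/2\pi$, where $\lambda$ is the 't Hooft coupling. In our variables
\be\label{sm}
\sigma=(\pi T)^2R\sqrt{e^\rho-1},\qquad m'=\frac{\pi T}4R\,\omega\,e^{\rho/4}.
\ee
Both $\sigma^2$ and $\sigma^2H$ increase with $\rho$, so a static solution descends to a single turning point $\rho_t$ and returns. The subtracted energy of any curve of this shape is
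\be\label{energy}
{\cal E}=\int\Big[\sqrt{dm^2+\sigma^2dl^2}-|dm|\Big]-2m(\rho_t),\qquad dl^2=dx_1^2+dx_2^2+Hdx_3^2 .
\ee
The bracket increases with $dl$ and decreases with $|dm|$.

The potential $V(\vec L)\le0$ is $\sqrt\lambda/2\pi$ times the infimum of ${\cal E}$ over curves with end point separation $\vec L$, including the disconnected configuration with ${\cal E}=0$. The critical length $L_c$ in a given direction is the supremum of the separations with $V<0$.

We show that every curve with $\tilde{\cal E}<0$ in the more anisotropic plasma has a counterpart, with the same end points and ${\cal E}<\tilde{\cal E}$, in the less anisotropic one. There are two cases, according to the value of $c=\tilde R(\rho_t)/R(\rho_t)$.

Suppose first that $c\le1$. We keep the same curve in the coordinates $(\rho,x_i)$. Along it $\tilde R/R\ge c$, $\tilde\omega<\omega$ and $\tilde H>H$. By (\ref{sm}) the bracket in $\tilde{\cal E}$ is then at least $c$ times the bracket in ${\cal E}$. Below the turning point $\tilde R/R\le c$, so $\tilde m(\rho_t)<c\,m(\rho_t)$. Therefore $\tilde{\cal E}>c\,{\cal E}$, and ${\cal E}<\tilde{\cal E}/c\le\tilde{\cal E}$.

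For $c>1$ we have to move the curve, and we need the function
\be
\Lambda:=\frac1{\sqrt\sigma}\frac{d\sigma}{dm}=2f^{-3/4}(1+fk)\,H^{1/4}N^{-1/2}.
\ee
It decreases with $\rho$. Indeed, by (P2) $k$ is non-increasing and smaller than $\frac3{11}$, so $f^{-3/4}+kf^{1/4}$ decreases. Also $(\frac h4-\frac n2)'=\frac\beta{16}-(\alpha-1)\le0$, because $N-1\ge M/12$.

On the other hand $\Lambda$ increases with the anisotropy. We use the identity $g=\av{g+fg'}$ for $g=\delta n$. By (P3), $\av{\delta n}\le\delta\alpha<\delta\beta/6$ and $\delta n'<\delta\beta/12$. With (\ref{hb}) this gives $\delta n<(1+f)\,\delta\beta/6$. Moreover $\delta\ln(1+fk)\ge f\,\delta k/(1+f\tilde k)\ge\frac{11}{56}f\,\delta\beta$. Hence
\be
4\,\delta\ln\Lambda>\Big(\frac{11}{14}f+\frac12-\frac{1+f}3\Big)\delta\beta>0 .
\ee

Now let $c>1$. By (\ref{R0}) there is a point $\rho_*<\rho_t$ where $\tilde R=R$, and there $\tilde m<m$. For $\rho\ge\rho_*$ define $\tau(\rho)\ge\rho$ by $\sigma(\tau)=\tilde\sigma(\rho)$. We move each point of the curve from $\rho$ to $\tau(\rho)$ at fixed $x_i$. This preserves $\sigma$, and it does not increase $dl$, since $H(\tau)<\tilde H(\rho)$. It increases $|dm|$, since $\Lambda(\tau)\le\Lambda(\rho)<\tilde\Lambda(\rho)$. So the bracket in (\ref{energy}) does not increase. Integrating $dm$ from $\rho_*$ gives $m(\tau(\rho_t))>\tilde m(\rho_t)$, and again ${\cal E}<\tilde{\cal E}$.

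We conclude that at fixed $T$, for every separation and orientation,
\be\label{Vmono}
\tilde a>a\ge0\quad\Rightarrow\quad|\tilde V(\vec L)|\le|V(\vec L)|,\qquad\tilde L_c\le L_c .
\ee
Within one plasma, take a curve whose end points are separated along $x_3$. Dropping its transverse displacements and rotating it to the $x_1$ axis lowers $dl$, because $H>1$. So for all $a/T$
\be\label{Vorder}
|V_\parallel(L)|\le|V_\perp(L)|\le|V_{iso}(L)|,\qquad L_{c\parallel}\le L_{c\perp}\le L_{c\,iso}.
\ee
For $a>0$ each inequality between potentials is strict whenever the one on the left is realized by a bound string.

\subsection{Comments and comparison with other results}

The ordering (\ref{Vorder}) was found at small $a/T$ in \cite{G}, and observed for several finite values in \cite{RS}, see also \cite{Cquark}. The comparison of the two directions needs only $H>1$, as noted in \cite{RS}. The comparison between different plasmas is less direct. By (\ref{R0}) the anisotropy lowers the transverse string tension $\sigma$ near the horizon, while it raises it near the boundary. This is why two cases were needed.

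\section{Drag force on heavy quarks at arbitrary anisotropy}

A quark moving with velocity $v$ along a principal axis $x_i$ feels a drag of magnitude $F=\frac{\sqrt\lambda}{2\pi}vG_{ii}$, evaluated at the worldsheet horizon $G_{00}+v^2G_{ii}=0$ \cite{drag,G}. At the same temperature the isotropic force is $F_{iso}=\frac\pi2\sqrt\lambda T^2v/\sqrt{1-v^2}$. Since $G_{11}=(\pi T)^2Re^{\rho/2}$, we find
\be\label{F}
\frac{F_\perp}{F_{iso}}=R\,\Big|_{f=v^2},\qquad\frac{F_\parallel}{F_{iso}}=E^2\sqrt{1+\Delta e^\rho}\,\Big|_{f=v^2H}.
\ee

We start with longitudinal motion. The worldsheet horizon moves to larger $\rho$ when $v$ or $a$ increases. By (\ref{mono}) and (\ref{Delta}), the function $E^2\sqrt{1+\Delta e^\rho}$ increases with both $\rho$ and $a$. So $F_\parallel/F_{iso}$ is strictly increasing in $v$ and in $a/T$. The longitudinal worldsheet horizon lies outside the transverse one, and $R<E^2$. Therefore
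\be
F_\parallel>F_{iso},\qquad F_\parallel>F_\perp\qquad\text{for all }v\text{ and }a>0 .
\ee

For transverse motion, $k>0$ shows that $F_\perp/F_{iso}$ is strictly increasing in $v$. By (\ref{R0}) and (\ref{ends}) its limits are
\be\label{Flim}
\lim_{v\to0}\frac{F_\perp}{F_{iso}}=\frac{N_0}{\sqrt{H_0}}<1,\qquad\lim_{v\to1}\frac{F_\perp}{F_{iso}}=\sqrt{\frac s{s_{iso}(T)}}>1 .
\ee
So for each $a/T$ there is exactly one critical velocity $v_c$ at which $F_\perp=F_{iso}$.

To follow $v_c$ as the anisotropy changes, note that (\ref{defs}) and (\ref{thermo}) give $4\ln R=n+3n_0+h_0-3h$. By (P4),
\be
4\big(\ln\tilde R-\kappa\ln R\big)=-(b+p)-2p-3b_0<0 .
\ee
Thus $\tilde R<1$ at the point where $R=1$, and $v_c$ is strictly increasing in $a/T$.

As $a/T\to0$, Appendix B shows that $v_c$ tends to the root $v_0\simeq0.909$ of
\be\label{v0}
\zeta(1+\zeta)=(1+4\zeta^2)\ln(1+\zeta),\qquad\zeta=\sqrt{1-v^2},
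\ee
which is the value found in \cite{G}. In the other direction, $(\ln R)'<\frac3{22}$ implies $1-v_c^2<R_0^{22/3}$, which tends to zero by (\ref{explicit}). Hence
\be
v_0<v_c<1,
\ee
and each value in this range is taken exactly once. A quark moving transversely with $v\le v_0$ feels less drag than in the isotropic plasma, whatever the anisotropy.

We can also compare at equal entropy density. The isotropic plasma then has temperature $TS^{1/3}$, so its drag is $F_{iso}(s)=S^{2/3}F_{iso}$. We have $F_\perp/F_{iso}<S^{1/2}$ and $F_\parallel/F_{iso}\ge N_0H_0^{1/2}>S^{2/3}$. Therefore
\be\label{Fs}
F_\perp<S^{-1/6}F_{iso}(s)<F_{iso}(s)<F_\parallel\qquad\text{for all }v\text{ and }a>0 .
\ee

\subsection{The drag coefficient and the diffusion time}

At fixed quark mass and velocity, the diffusion time $\tau_D$ is inversely proportional to the drag. For $v\to0$, equation (\ref{F}) gives $\tau_{D,\perp}/\tau_{D,\parallel}=H_0$ and $\sqrt{\tau_{D,\parallel}\tau_{D,\perp}}=\tau_{D,iso}/N_0$. With (P2) and (\ref{explicit}),
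\be\label{tau}
\frac{11}{12}<\frac{\sqrt{\tau_{D,\parallel}\,\tau_{D,\perp}}}{\tau_{D,iso}}<1,\qquad1+\frac{11}8\e<\Big(\frac{\tau_{D,\perp}}{\tau_{D,\parallel}}\Big)^3<1+3\e\ln2 .
\ee
All four constants are optimal. The ratio of the two times grows without bound, yet their geometric mean never moves by more than one twelfth.

\subsection{Comparison with other results}

At equal temperature these results prove the behaviour seen in \cite{Cdrag}, which was obtained numerically and checked at small and large $a/T$. At equal entropy density they differ from one statement in section 4 of the arXiv version of that work. There the transverse drag is reported to exceed the isotropic one above a critical velocity when $a/s^{1/3}$ is large. Equation (\ref{Fs}) excludes this. The limit $v\to1$ gives a short check. It uses only $1-f\sim\frac Q2u^4$, which yields $F_\perp/F_{iso}(s)\to S^{-1/6}$, and the numerical solutions of \cite{MT,Cdrag} also have $S>1$.

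\section{Jet quenching at arbitrary anisotropy}

The light-like Wilson loop prescription \cite{LRW} gives $\hat q=\sqrt\lambda/(\pi I)$, where \cite{G,Cjet}
\be
I_{\parallel(\perp)}=\int\frac{u^2du}{\sqrt{{\cal F}(H-f)}},\quad I_{\perp(\parallel)}=\int\frac{u^2du}{H\sqrt{{\cal F}(1-f)}},\quad I_{\perp(\perp)}=\int\frac{u^2du}{\sqrt{{\cal F}(1-f)}},
\ee
and the integrals run from the boundary to the horizon. We put $x=e^{-\rho/4}$ and define the mean
\be
\overline g=\frac1K\int_0^1\frac{g\,dx}{\sqrt{1-x^4}},\qquad K=\tfrac14\Bt(\tfrac14,\tfrac12)\simeq1.3110,\qquad\overline{e^{-t\rho}}=\frac{\Bt(\frac14+t,\frac12)}{\Bt(\frac14,\frac12)},
\ee
with $\Bt$ the Beta function. Using $u^2|du|/\sqrt{\cal F}=e^{-3A}H^{1/2}dr$ and (\ref{defs}), we obtain at equal temperature
\be\label{q}
\frac\qi\qa=\overline{\Big(\frac{\omega E^{-2}e^{-\rho/2}}{\sqrt{1-f/H}}\Big)},\qquad\frac\qi\qb=\frac{\overline E}S,\qquad\frac\qi\qc=\frac{\overline{EH}}S=S\,\overline{\omega^2E^{-5}} .
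\ee

By (\ref{mono}), the first and last integrands decrease with $a/T$ at each $\rho$, while $E$ increases. By (P1), as $a/T\to\infty$ we have $E\to\sqrt{12/11}\,e^{\rho/44}$, $\omega\to e^{-\rho/44}$ and $H\to\infty$. Monotone convergence then gives
\be\label{qbounds}
1<\frac\qa\qi<c_1,\qquad c_2<\frac1S\,\frac\qb\qi<1,\qquad1<S\,\frac\qc\qi<c_3,
\ee
where
\begin{gather}
c_1=\frac{12}{11}\,\frac{\Bt(\frac14,\frac12)}{\Bt(\frac9{11},\frac12)}\simeq2.524,\qquad c_2=\sqrt{\frac{11}{12}}\,\frac{\Bt(\frac14,\frac12)}{\Bt(\frac5{22},\frac12)}\simeq0.888,\nonumber\\
c_3=\Big(\frac{12}{11}\Big)^{5/2}\frac{\Bt(\frac14,\frac12)}{\Bt(\frac9{22},\frac12)}\simeq1.801 .
\end{gather}
Each of the three quantities in (\ref{qbounds}) is strictly monotonic in $a/T$. It runs from $1$ at $a=0$ to its constant $c_i$ at $a/T\to\infty$, so the bounds cannot be improved. Note that $S\qi$ is the isotropic parameter at equal entropy density. Thus $\qb$ stays within $12\%$ of that value at every anisotropy.

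\subsection{The ordering of the jet quenching parameters}

We now determine when (\ref{chain}) holds. Since $H>1$, both $\qa$ and $\qb$ always exceed $\qc$. They also always exceed $\qi$. For $\qa$ this is (\ref{qbounds}). For $\qb$ we write
\be
\frac ES=S^{-3/4}\exp\Big(-\frac14\int_\rho^\infty(\alpha-1)\,d\rho'\Big),
\ee
which shows that $\qb/\qi$ increases with $a/T$ and is larger than $S^{3/4}$. The first and last inequalities of (\ref{chain}) remain.

For the last one, let $J=\qi/\qc=\overline{e^g}$, where $8g=8\ln(EH/S)=n+7h-9n_0-3h_0$. By (P4),
\be
8(\tilde g-\kappa g)=9b_0-b+7p>0 .
\ee
Jensen's inequality then gives $\tilde J>\overline{e^{\kappa g}}\ge J^\kappa$. So once $J\ge1$, it is larger than $1$ at every larger anisotropy. Equation (\ref{small}) below shows that $J<1$ at small $a/T$, while (\ref{qbounds}) gives $J>S/c_3\to\infty$. There is therefore a unique $a_*$, proportional to $T$, such that
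\be
\qc>\qi\ \text{ for }\ 0<a<a_*,\qquad\qc<\qi\ \text{ for }\ a>a_* .
\ee
At $a_*$ we have $3\e<S^6<c_3^6<35$, which implies $a_*<22\,T$.

For the first inequality, (\ref{q}) gives
\be
\frac\qb\qa=\frac{\overline{EY}}{\overline E},\qquad Y=\frac{(1+\Delta)x^2}{\sqrt{x^4+\Delta}},\qquad Y^2-1=\frac{\Delta}{x^4+\Delta}\big[(2+\Delta)x^4-1\big].
\ee
As $\rho$ grows, $Y-1$ changes sign once, from positive to negative, while $E$ increases. Hence $\overline Y<1$ implies $\qa>\qb$. We show that $\overline Y<1$ whenever $\Delta_0\le2$.

If $\Delta_0\le1$, then $Y^2-1\le w\,(3x^4-1)$ with $w=\Delta/(x^4+\Delta)$. By (\ref{Delta}), $w$ increases with $\rho$. The factor $3x^4-1$ decreases with $\rho$ and has zero mean. So $\overline{Y^2}<1$.

If $1\le\Delta_0\le2$, we use $\Delta_0x^3\le\Delta\le\Delta_0$, which follows from (\ref{Delta}). Then
\be
\frac{Y^2}x=x^3\Big[\Delta+2-x^4+\frac{(1-x^4)^2}{x^4+\Delta}\Big]\le(\Delta_0+2)x^3-x^7+\frac{(1-x^4)^2}{\Delta_0}.
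\ee
We have $K\overline x=\frac\pi4$, $K\overline{x^3}=\frac12$, $K\overline{x^7}=\frac13$ and $K\overline{(1-x^4)^2}<\frac45$. The Cauchy-Schwarz inequality gives
\be
\overline Y^{\,2}\le\overline x\;\overline{Y^2/x}\le\frac\pi{4K^2}\Big(\frac{\Delta_0}2+\frac23+\frac4{5\Delta_0}\Big)\le\frac{31\pi}{60K^2}<1 .
\ee

By (\ref{explicit}), the condition $H_0\le3$ holds for $a\le22\,T$, and this range contains $a_*$. We conclude that
\be\label{iff}
\qa>\qb>\qc>\qi\quad\Longleftrightarrow\quad0<a<a_* .
\ee
For $a_*<a\le22\,T$ the order is $\qa>\qb>\qi>\qc$. By (\ref{qbounds}), the first two are exchanged once $S\ge c_1/c_2$. Since $(c_1/c_2)^6<530$ and $S^6>3\e$, we obtain
\be
\qb>\qa>\qi>\qc\qquad\text{for }a\ge85\,T .
\ee

\subsection{Comparison with other results}

The reversals at large anisotropy were seen numerically in \cite{Cjet}, and the saturation of $\qa$ is visible in the numerics of \cite{WW}. The analysis above adds the uniqueness of $a_*$, the monotonicity, and the exact constants.

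At small anisotropy, Appendix B gives
\begin{align}
\frac\qa\qi&=1+\frac1{2\pi K}\frac aT+O(\e)&&\simeq1+0.1214\,\frac aT,\nonumber\\
\frac\qb\qi&=1+\frac\e{72}\Big(26+4\ln2+\frac\pi{2K^2}\Big)+O(\e^2)&&\simeq1+0.01044\,\frac{a^2}{T^2},\label{small}\\
\frac\qc\qi&=1+\frac\e{72}\Big(26-32\ln2+\frac\pi{2K^2}\Big)+O(\e^2)&&\simeq1+0.00167\,\frac{a^2}{T^2}.\nonumber
\end{align}
At $a/T=0.3$ these reproduce the values $1.036$, $1.0009$ and $1.0002$ of \cite{G}.

That paper fitted the first ratio by $1+0.122\,a/T$, but regarded the linear form as an approximation to a quadratic one. We see that the linear term is the true leading behaviour, although the metric depends only on $a^2$. Near the boundary $H-f\simeq\e x^2+x^4$, and the region $x\lesssim\sqrt\e$ contributes at order $\sqrt\e$. The same term in the metric was identified in \cite{Cdrag} as the source of the large ultra-relativistic drag.

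\section{Quantitative estimates}

The values $a/T\simeq4.75$ and $5.81$ were suggested in \cite{G} as rough counterparts of LHC and RHIC conditions. Our bounds apply there directly. We combine (\ref{explicit}) with $S^{3/4}<\qb/\qi<S$ and with $1<N_0<1+M_0/6$, which is (P3) for $a=0$. Rounding outwards, we find
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$a/T$&$F_\parallel/F_\perp$ at $v\to0$&$\qb/\qi$\\\hline
$4.75$&between $1.21$ and $1.30$&between $1.07$ and $1.24$\\\hline
$5.81$&between $1.29$ and $1.41$&between $1.12$ and $1.31$\\\hline
\end{tabular}
\end{center}
These are exact statements about the holographic plasma. Their relevance to QCD depends on the identification of $a/T$, which is only qualitative.

\section{Conclusions and list of results}

We have proved that the anisotropic black brane exists and is unique for every $a/T$, and that the family is ordered by its anisotropy. The consequences for the probes hold at all $a/T$, and at equal temperature unless stated otherwise.

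$\bullet$ {\bf Jet quenching:} The three parameters obey the optimal bounds (\ref{qbounds}). Both $\qa/\qi$ and $\qb/\qi$ increase with $a/T$, the first of them only up to $2.524$. The ordering (\ref{chain}) holds if and only if $0<a<a_*$, where $a_*<22\,T$ is the only anisotropy at which $\qc=\qi$. The leading corrections are given in closed form by (\ref{small}).

$\bullet$ {\bf Drag force:} The longitudinal force increases with $a/T$ and exceeds both $F_\perp$ and $F_{iso}$. The ratio $F_\perp/F_{iso}$ increases with $v$ up to $\sqrt{s/s_{iso}}$. It crosses $1$ at a unique velocity, which increases with $a/T$ from $0.909$ to $1$. At equal entropy density $F_\perp<F_{iso}<F_\parallel$ for every velocity.

$\bullet$ {\bf Diffusion time:} The non-relativistic times obey the optimal bounds (\ref{tau}).

$\bullet$ {\bf Static potential:} The binding energy and the critical length are non-increasing in $a/T$ for every orientation, and they are ordered as in (\ref{Vorder}).

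\medskip
Some questions remain open. We have characterized $a_*$ but have no closed expression for it. We have shown that $\qa$ and $\qb$ cross between $a/T=22$ and $85$, but not that they cross only once. We have not treated the static force, or the drag and jet quenching at oblique angles. Finally, our statements concern the $SO(6)$ symmetric branes of \cite{MT}. These are not the preferred phase everywhere: inhomogeneous phases are discussed in \cite{MT}, and a phase with smaller symmetry takes over at very low $T/a$ \cite{BG}.

\appendix

\section{Existence, uniqueness and comparison of the backgrounds}

We use two elementary facts. At a minimum of $g$ on $[0,\infty)$ we have $Dg\ge0$, and at a maximum $Dg\le0$. This includes $\rho=0$, where $Dg=g'$. Also, the derivative of $(e^\rho-1)g'$ has the sign of $Dg$.

\subsection{The initial value problem and the constraint}

For a regular horizon the system (\ref{sys}) is equivalent to
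\be\label{ivp}
n'=\av{2(N-1)-M/4},\qquad(\ln y)'=\tfrac14\av{N(3y-2)} .
\ee
The average does not increase the supremum norm. Picard iteration therefore gives a unique local solution for each $N_0,y_0>0$, depending continuously on these data. It is smooth at the horizon by elliptic regularity on the disc. Adding the two equations gives
\be\label{lnM}
(\ln M)'=\tfrac32\alpha+\tfrac12\beta-2 .
\ee

In our variables the constraint (\ref{con}) reads $\Gamma=0$, where
\be
\Gamma=6N-M-(1-f)\gamma-f\big(6\alpha^2-\tfrac32\alpha\beta-\tfrac14\beta^2\big).
\ee
Using $f\alpha'=N-\alpha$, $f\beta'=M-\beta$, (\ref{ivp}) and (\ref{lnM}), one finds $f\Gamma'=-(1+f)\Gamma$. So $fe^{2\rho}\Gamma$ is constant, and it vanishes at the horizon. The constraint thus holds automatically. Since $f\gamma'=6N-M-\gamma$, it can be written as
\be\label{gam}
\gamma'=\tfrac16\gamma^2+\tfrac1{12}\gamma\beta-\tfrac13\beta^2-\gamma .
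\ee

Conversely, take a global solution of (\ref{ivp}) with $N\to1$ and $y$ decaying exponentially, and any $T>0$. Define $h=\frac14\int_\rho^\infty\beta$, $E$ by (\ref{first}) and (\ref{ends}), and $a$ and $S$ by (\ref{thermo}). The relations (\ref{defs}) then hold at the horizon, and so do their logarithmic derivatives everywhere. We obtain a solution of (\ref{eom}) and (\ref{con}) with $f,H\to1$ and $\dot A=\alpha\sqrt{f/N}\to1$.

\subsection{Existence}

If $y_0\ge\frac23$, then (\ref{ivp}) shows that $y$ never decreases, and the boundary condition fails. So let $0<y_0<\frac23$, in which case $y$ decreases.

We have $Dn=N(2-\frac y4)-2$. This is positive for $N>\frac{12}{11}$ and negative for $N<1$. Let ${\cal U}$ be the set of $N_0$ for which $N>\frac{12}{11}$ and $n'>0$ at some point. Let ${\cal L}$ be the set for which $N<1$ and $n'<0$ at some point. Each condition persists once it holds, so the sets are disjoint, and neither contains a solution with $N\to1$. They are open, and they contain all $N_0>\frac{12}{11}$ and all $N_0<1$ respectively. Hence some $N_0$ belongs to neither. The corresponding solution stays in the strip $1\le N\le\frac{12}{11}$ and is global.

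Any solution in the strip has $y\le y_0e^{-c\rho}$ with $c=(2-3y_0)/4$. We have $De^{-c\rho}\le0$, $D(2e^\rho-1)=2(2e^\rho-1)$ and $Dn\ge2n-M/4$. So for any $t>0$ the function $n-y_0e^{-c\rho}-t(2e^\rho-1)$ has no positive maximum. Letting $t\to0$ gives
\be\label{decay}
0\le n\le y_0e^{-c\rho},
\ee
and the boundary conditions are satisfied.

\subsection{Properties of a single solution}

If $N=1$ somewhere, this is a minimum with $Dn=-M/4<0$, which is impossible. At the maximum of $N$ we have $N\le8/(8-y)<\frac{12}{11}$. Then (\ref{lnM}) gives $-\frac12<(\ln M)'<0$, and similarly $D\ln M>-\frac12$.

Suppose that $n'>0$ somewhere. Then there is a point where both $n'$ and $Dn$ are positive. Since $(Dn)'=2Nn'-M'/4$, both remain positive from there on. This contradicts $N\to1$, so $N$ does not increase.

Finally, $DM\ge M\,D\ln M\ge-M/2$ and $N-1\le\frac{12}{11}n$. At a negative minimum of $n-M/12$ we would have
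\be
D\big(n-\tfrac M{12}\big)\le\tfrac{24}{11}n-\tfrac5{24}M<\big(\tfrac2{11}-\tfrac5{24}\big)M<0,
\ee
which is impossible. This proves (P2).

\subsection{Comparison of two solutions}

Take two solutions obeying the boundary conditions, and let $\nu=\delta n$ and $\eta=\delta\ln y$. Then
\be
D(-\nu)=\big(2-\tfrac y4\big)(-\delta N)+\tfrac14\tilde N\delta y,\qquad D\eta=\tfrac14(2-3y)(-\delta N)+\tfrac34\tilde N\delta y .
\ee
All the coefficients are positive. Suppose that at some point
\be\label{cone}
-\nu\ge0,\qquad\eta\ge0,\qquad-f\nu'\ge0,\qquad f\eta'\ge0,\qquad(\nu,\eta)\ne(0,0).
\ee
Then $-\nu$ and $\eta$ increase strictly from that point on, which contradicts $\nu\to0$. So (\ref{cone}) never occurs.

At $\rho=0$ this shows two things. Solutions with equal $y_0$ have equal $N_0$, since otherwise we could label them so that $\nu_0<0$. Also, $\tilde y_0>y_0$ implies $\nu_0>0$.

Let $\tilde y_0>y_0$ and $\mu=\delta\ln M=\nu+\eta$, so that $\mu_0>0$. By (\ref{lnM}), $\mu'=\av{\frac32\delta N+\frac12\delta M}$. Hence $\mu$ is positive and increasing as long as $\nu>0$. At a first zero of $\nu$ we would have $\nu'\le0$, $\eta=\mu>0$ and $\eta'=\mu'-\nu'>0$, which is (\ref{cone}). So $\delta N>0$ everywhere, and $\tilde M/M$ is larger than $1$ and increasing. Consequently $e^{\rho/2}\delta M=Me^{\rho/2}(\tilde M/M-1)$ is positive and increasing. When the second solution is the isotropic one, these two statements follow from (P2).

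Next we subtract the two copies of (\ref{gam}). With $\gamma_m$ and $\beta_m$ the arithmetic means of the two solutions,
\be
\delta\gamma'=\big(\tfrac13\gamma_m+\tfrac1{12}\beta_m-1\big)\delta\gamma+\tfrac1{12}(\gamma_m-8\beta_m)\,\delta\beta .
\ee
The first bracket is positive, because $\gamma>6-\frac8{11}$. The second is positive, because $\gamma-8\beta=3\av{N(2-3y)}$. Since $\delta\beta>0$, if $\delta\gamma\ge0$ at some point then $\delta\gamma$ increases from there on. This contradicts $\delta\gamma\to0$. So $\delta\gamma<0$, which is $\delta\beta>6\,\delta\alpha$.

It remains to trade $y_0$ for $a/T$. By the above, $\e=M_0H_0^3$ is strictly increasing in $y_0$. A limit of solutions in the strip lies in the strip, so uniqueness implies that $N_0$ is continuous in $y_0$. The exponential bound on $y$ then makes $h_0$ and $\e$ continuous.

As $y_0\to0$, (\ref{decay}) gives $(N,M)\to(1,0)$ and $\e\to0$. As $y_0\to\frac23$, any limiting solution has $y\equiv\frac23$ and $Dn=\frac{11}6N-2$. It stays in the strip only if $N\equiv\frac{12}{11}$. Hence $M\to\frac8{11}$ on bounded intervals, and $h_0$ and $\e$ diverge. So $y_0\mapsto a/T$ is an increasing bijection from $(0,\frac23)$ onto $(0,\infty)$. This completes (P1) and (P3).

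\subsection{The rescaled comparison}

We now prove (P4). The function $p$ vanishes at $0$ and at $\infty$, and $Dp=\frac14(\kappa M-\tilde M)$. Since $\tilde M/M$ increases, $Dp$ changes sign at most once, from positive to negative. It must do so at some $\rho_1>0$, since otherwise $p$ would be strictly monotonic. So $p$ first increases and then decreases, and $p\ge0$. On $[0,\rho_1]$ the function $Dp=\frac M4(\kappa-\tilde M/M)$ is decreasing.

From (\ref{sys}),
\be
D(b+p)=\Phi:=2\kappa(e^n-1)-2(e^{\kappa n-b}-1).
\ee
By convexity of the exponential, $\Phi<0$ wherever $b\le0$. A negative minimum of $b+p$ would have $b<0$, and hence $\Phi<0$. So $b+p\ge0$.

If $b\le0$ everywhere, then $b+p$ decreases strictly to zero, so $b_0>0$, a contradiction. Thus $b$ has a positive maximum. Let $\rho_m$ be the first point at which it is attained, and suppose that $\rho_m>0$.

For $\rho<\rho_m$ we have $b(\rho)<b(\rho_m)$ and $n(\rho)\ge n(\rho_m)$. The function $\Phi(b,n)$ increases with $b$. At $b=b(\rho_m)$, the derivative $\partial_n\Phi=2\kappa(e^n-e^{\kappa n-b})$ is negative for all $n\ge n(\rho_m)$. Indeed, it equals $2\kappa(N-\tilde N)$ at $\rho_m$, and $\kappa>1$. Hence $\Phi(\rho)<\Phi(\rho_m)$ for all $\rho<\rho_m$.

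At the maximum, $Db=\Phi-Dp\le0$. If $\rho_m\le\rho_1$, it follows that $Db<0$ on $[0,\rho_m)$, and so $b(\rho_m)<b_0$. If $\rho_m>\rho_1$, then $\Phi(\rho_m)\le Dp(\rho_m)<0$. So $\Phi<0$ on $[0,\rho_m]$, and $b(\rho_m)\le(b+p)(\rho_m)<b_0$. Both cases contradict the choice of $\rho_m$. Therefore $\rho_m=0$, which proves (P4).

\section{The probes at small anisotropy}

For $y_0\le\frac13$, both $n$ and $M$ are $O(y_0e^{-\rho/4})$ by (\ref{decay}). The integrals of $\alpha-1$ and $\beta$ over $[0,\infty)$ are then $O(y_0)$. With $x=e^{-\rho/4}$, equations (\ref{lnM}) and (\ref{thermo}) give, uniformly in $\rho$,
\be
M=\e x^2\big(1+O(\e)\big),\qquad h=\e\,\ell\,\big(1+O(\e)\big),\qquad\ell:=\ln(1+x^2).
\ee
The regular decaying solution of $(2-D)n_1=x^2/4$ is
\be
n_1=\frac{2x^2-x^4-(2-x^4)\,\ell}{3x^4},
\ee
as one checks by substitution. Since $(2-D)(n-\e n_1)=O(\e^2)$, the maximum principle gives $n=\e n_1+O(\e^2)$ uniformly. In particular $3n_0+h_0=\e+O(\e^2)$.

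For the transverse drag we set $\zeta=x^2=\sqrt{1-v^2}$ and find
\be
\ln R=\frac\e4(n_1+1-3\ell)+O(\e^2)=\frac{\e}{6\zeta^2}\Big[\zeta(1+\zeta)-(1+4\zeta^2)\ln(1+\zeta)\Big]+O(\e^2).
\ee
This agrees with the result of \cite{G}. The coefficient of $\e$ is strictly increasing in $\rho$, so $v_c$ tends to its zero (\ref{v0}).

For the jet quenching with transverse motion, (\ref{q}) gives
\be
\frac\qi\qb=1+\frac\e8\big(\overline{n_1}-\overline\ell-3\big)+O(\e^2),\qquad\frac\qi\qc=1+\frac\e8\big(\overline{n_1}+7\overline\ell-3\big)+O(\e^2).
\ee
The substitution $x^2\to(1-x^2)/(1+x^2)$ preserves the measure and sends $\ell$ to $\ln2-\ell$. Hence $\overline\ell=\frac12\ln2$. Moreover
\be
9n_1=1+\ell-2x^2+\sqrt{1-x^4}\,\frac d{dx}\Big[\frac{2(\ell-x^2)\sqrt{1-x^4}}{x^3}\Big].
\ee
The last term has zero mean, and $\overline{x^2}=\pi/(4K^2)$. So $9\overline{n_1}=1+\frac12\ln2-\pi/(2K^2)$, which gives the last two lines of (\ref{small}).

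For longitudinal motion, $\qi/\qa$ is the mean of $(EH/S)\,x/\sqrt{x^2+\Delta/x^2}$. Here $EH/S=1+O(\e)$. Also $\Delta/x^2=\e\,(1+O(\e+x^2))$, and $\Delta/(\e x^2)$ is bounded away from zero. Replacing $\Delta/x^2$ by $\e$ therefore changes the integrand by at most a constant times $x\e(\e+x^2)/(x^2+\e)^{3/2}\le\e$. So
\be
\frac\qi\qa=1-\frac1K\int_0^1\Big(1-\frac x{\sqrt{x^2+\e}}\Big)\frac{dx}{\sqrt{1-x^4}}+O(\e).
\ee
The bracket is at most $\e/(2x^2)$, so dropping the factor $(1-x^4)^{-1/2}$ costs only $O(\e)$. The remaining integral is $1+\sqrt\e-\sqrt{1+\e}$. With $\sqrt\e=a/(2\pi T)$ this gives the first line of (\ref{small}).

\begin{thebibliography}{99}

\bibitem{MT} D.~Mateos and D.~Trancanelli, ``The anisotropic N=4 super Yang-Mills plasma and its instabilities,'' arXiv:1105.3472; ``Thermodynamics and instabilities of a strongly coupled anisotropic plasma,'' arXiv:1106.1637.

\bibitem{ALT} T.~Azeyanagi, W.~Li and T.~Takayanagi, ``On string theory duals of Lifshitz-like fixed points,'' arXiv:0905.0688.

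\bibitem{G} D.~Giataganas, ``Probing strongly coupled anisotropic plasma,'' arXiv:1202.4436.

\bibitem{Cdrag} M.~Chernicoff, D.~Fern\'andez, D.~Mateos and D.~Trancanelli, ``Drag force in a strongly coupled anisotropic plasma,'' arXiv:1202.3696.

\bibitem{Cjet} M.~Chernicoff, D.~Fern\'andez, D.~Mateos and D.~Trancanelli, ``Jet quenching in a strongly coupled anisotropic plasma,'' arXiv:1203.0561.

\bibitem{Cquark} M.~Chernicoff, D.~Fern\'andez, D.~Mateos and D.~Trancanelli, ``Quarkonium dissociation by anisotropy,'' arXiv:1208.2672.

\bibitem{RS} A.~Rebhan and D.~Steineder, ``Probing two holographic models of strongly coupled anisotropic plasma,'' arXiv:1205.4684.

\bibitem{WW} L.~Wang and S.-Y.~Wu, ``Holographic study of the jet quenching parameter in anisotropic systems,'' arXiv:1609.03665.

\bibitem{GGMPR} D.~Giataganas, U.~G\"ursoy, C.~Moran, J.~F.~Pedraza and D.~Rodr\'iguez Fern\'andez, ``Anisotropic critical points from holography,'' arXiv:2509.15021.

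\bibitem{Ageev} D.~S.~Ageev, ``Holographic drag force and the entanglement membrane: geometric reconstruction and information spreading,'' arXiv:2611.13088.

\bibitem{Ahlfors} L.~V.~Ahlfors, ``An extension of Schwarz's lemma,'' Trans.\ Amer.\ Math.\ Soc.\ {\bf43} (1938) 359.

\bibitem{Yun} S.~Yun, ``Toroidal charged AdS branes and deformed Toda equations,'' arXiv:2609.23079.

\bibitem{WL} S.-J.~Rey, S.~Theisen and J.-T.~Yee, hep-th/9803135; A.~Brandhuber, N.~Itzhaki, J.~Sonnenschein and S.~Yankielowicz, hep-th/9803137.

\bibitem{drag} C.~P.~Herzog, A.~Karch, P.~Kovtun, C.~Kozcaz and L.~G.~Yaffe, hep-th/0605158; S.~S.~Gubser, hep-th/0605182.

\bibitem{LRW} H.~Liu, K.~Rajagopal and U.~A.~Wiedemann, ``Calculating the jet quenching parameter from AdS/CFT,'' hep-ph/0605178.

\bibitem{BG} E.~Banks and J.~P.~Gauntlett, ``A new phase for the anisotropic N=4 super Yang-Mills plasma,'' arXiv:1506.07176.

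\end{thebibliography}

\end{document}
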